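\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\real}{\mathbb{R}}
\newcommand{\complex}{\mathbb{C}}
\newcommand{\mfa}{\mathfrak{A}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\vac}{\mathrm{vac}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\al}{\alpha}
\newcommand{\alt}{\tilde{\alpha}}
\newcommand{\om}{\omega}
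\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\hk}{\hat{k}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\cc}[2]{\overline{[#1]}^{\,#2}}
\newcommand{\ccc}[2]{\overline{\overline{[#1]}}^{\,#2}}

\begin{document}

\title{Conjugate classes, infravacua and velocity superselection in QED: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cadamuro and Dybalski showed that the disjoint sectors of an electron in non-relativistic QED, labelled by its momentum, have the same conjugate and second conjugate classes in an infravacuum background, but not in a regular one. We give a short proof of their theorem, including the disjointness of the sectors and the infravacuum property of the Kraus-Polley-Reents map. The latter property follows from a finite geometric series, which replaces angular momentum estimates and the completeness of the vector spherical harmonics. Disjointness follows by evaluating the dressing functions in a single direction. We also show that the statement about regular backgrounds is optimal: they distinguish rest from motion, but no two non-zero momenta.
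\end{abstract}

\section{Introduction}

A moving electron carries infinitely many soft photons, whose angular distribution records its velocity. As a result, plane-wave states $\om_P$ of the electron with different momenta $P$ belong to different sectors $x_P$ of the photon algebra $\mfa$. This \emph{velocity superselection} was formulated by Fr\"ohlich \cite{Fr73} and has been studied in several non-relativistic models \cite{CF07,CFP09,KM14}. One may try to hide the record of the velocity behind a strongly fluctuating background of soft radiation. Such backgrounds, called \emph{infravacua}, were constructed by Kraus, Polley and Reents (KPR) \cite{KPR77}, and their role in superselection theory was examined by Kunhardt \cite{Ku98}.

Cadamuro and Dybalski \cite{CD18} carried out this idea in the Pauli-Fierz model. Given a background automorphism $a$, they assigned to each sector $x$ a conjugate class $\cc{x}{a}$ and a second conjugate class $\ccc{x}{a}$. Their main result \cite[Theorem 4.5]{CD18} says that
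\begin{equation}\label{intro}
\cc{x_P}{a}=\cc{x_{P'}}{a}\quad\text{and}\quad \ccc{x_P}{a}=\ccc{x_{P'}}{a}
\end{equation}
for all $P,P'$ in a ball around zero if $a$ is an infravacuum automorphism, while both equalities fail for $P=0\neq P'$ if $a$ is unitarily implemented on Fock space. Biadasiewicz and Dybalski \cite{BD21} later extended the formalism to the relativistic scalar field, taking the infravacuum property of the KPR map from \cite{Ku98,CD18}.

In this paper we prove the theorem in full, together with the two analytic results on which it rests. The proof is simpler than the existing one in three places.

The first and most substantial is the infravacuum property of the KPR map. It requires control of the high angular momenta in the profile $\vp_u$ of the photon cloud at velocity $u$. In \cite[Section 5 and Appendix B]{CD18} this is obtained by proving that the vector spherical harmonics are complete, identifying them as eigenvectors of the total angular momentum, and estimating the expectation of its square. The scalar argument of \cite[Lemma 3.5]{Ku98} likewise uses an eigenfunction expansion. We use instead the identity
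\begin{equation}\label{intro-series}
\vp_u=\nabla_{S^2}\Big(t+\frac{t^2}{2}+\dots+\frac{t^j}{j}\Big)+t^j\vp_u,\qquad t:=\hk\cdot u,\quad \hk\in S^2.
\end{equation}
Its first term lies among the angular modes which the KPR map squeezes in the $j$-th momentum shell, and its second term is exponentially small because $|u|<1$.

The second is the disjointness of the sectors. For arbitrary pairs of momenta it was obtained from infinite tensor products in \cite{Fr73,KM14}, in related models, and from central sequences with a specially designed test function in \cite[Section 6]{CD18}. We need only the continuity of the Weyl operators and the observation that $\vp_u-\vp_{u'}$ takes the value $u-u'$ in a direction orthogonal to $u$ and $u'$.

The third is the group theory. Each equality in (\ref{intro}) says that $x_P$ and $x_{P'}$ lie on one orbit of the stabilizer of the background sector. This one criterion treats both classes and both kinds of background, so that relative normalizers need not be constructed in a semidirect product and lifted to $\Aut(\mfa)$.

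Several ingredients are not new, although we prove them. The orbit formulas in Lemma~\ref{group} are a form of \cite[Lemma 2.4]{CD18}, and the inversion of double cosets is the pairing of orbits known from permutation groups \cite{Wi64}. Lemma~\ref{coherent} is the classical criterion for a coherent state to be a Fock state (cf.\ \cite{Ro70}); its sufficiency part is applied to infravacua in \cite{Ku98} and \cite[Lemma 3.1]{BD21}. The summation over shells in Section~\ref{KPR} follows \cite{KPR77,Ku98,CD18}. The fact behind (\ref{intro-series}), that $\vp_u$ is the gradient of a logarithm, is a familiar property of the soft-photon factor. We take without proof only textbook facts and the spectral results of \cite{CFP09,FP10} on the states $\om_P$ and their velocities, which are also the starting point of \cite{CD18}. No result of \cite{CD18} is assumed.

Section~\ref{groups} treats conjugate classes and Section~\ref{CCR} coherent automorphisms. In Section~\ref{QED} we describe the model and derive the main theorem from two propositions, which are proven in Sections~\ref{KPR} and~\ref{superselection}. The remarks are not needed for the proof.

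\section{Conjugate classes and double cosets}\label{groups}

Let a group $G$ act from the right on a set $X$, and let $G_x$ denote the stabilizer of $x\in X$. We fix a reference point $x_0\in X$ and a background $a\in G$.

\begin{definition}[\cite{CD18}]
The \emph{conjugate class} and the \emph{second conjugate class} of $x\in X$ are
\begin{equation}
\cc{x}{a}:=\{\,x_0\cdot a\cdot h^{-1}\,|\,h\in G,\ x=x_0\cdot a\cdot h\,\},\qquad
\ccc{x}{a}:=\bigcup_{z\in\cc{x}{a}}\cc{z}{a}.
\end{equation}
\end{definition}

\begin{lemma}\label{group}
Let $K:=G_{x_0\cdot a}$. For all $x,x'\in x_0\cdot G$,
\begin{equation}
\cc{x}{a}=\cc{x'}{a}\quad\Leftrightarrow\quad\ccc{x}{a}=\ccc{x'}{a}\quad\Leftrightarrow\quad x'\in x\cdot K.
\end{equation}
\end{lemma}

\begin{proof}
Put $y:=x_0\cdot a$ and write $x=y\cdot g$, $x'=y\cdot g'$. The solutions $h$ of $x=y\cdot h$ form the coset $Kg$, so $\cc{x}{a}=y\cdot g^{-1}K$. By the same formula, each point $y\cdot g^{-1}k$, $k\in K$, has the conjugate class $y\cdot k^{-1}gK=y\cdot gK$. Hence $\ccc{x}{a}=x\cdot K$, which gives the second equivalence. Finally, the $K$-orbits $y\cdot gK$ and $y\cdot g'K$ agree iff $g'\in KgK$, and this condition is unchanged when $g$ and $g'$ are both inverted.
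\end{proof}

\begin{remark}
The lemma contains the abstract results of \cite{CD18}. For subgroups $R\subset S\subset G$ with $R\subset G_{x_0}$, let $a$ belong to the \emph{relative normalizer} $N_G(R,S):=\{g\in G\,|\,gSg^{-1}\subset R\}$. Then $S\subset a^{-1}G_{x_0}a=K$. Thus for $x\in x_0\cdot G$ all points of $x\cdot S$ have the same classes and lie in $\ccc{x}{a}$, which is \cite[Theorem 2.7]{CD18}. The case $K\subset G_{x_0}$ gives \cite[Proposition 2.6]{CD18}.
\end{remark}

\section{Coherent automorphisms of CCR algebras}\label{CCR}

Let $\mcL$ be a dense subspace of a complex Hilbert space $\mfh$, whose scalar product is linear in the second argument. We write $\mcL^*$ for the space of all real-linear functionals $v:f\mapsto (v,f)\in\real$ on $\mcL$, and $\Sp(\mcL)$ for the group of real-linear bijections of $\mcL$ preserving $\im\lan\,\cdot\,,\,\cdot\,\ran$. The CCR algebra $\mfa$ is the $C^*$-algebra generated by unitaries $W(f)$, $f\in\mcL$, with $W(f)W(g)=e^{-i\im\lan f,g\ran}W(f+g)$. It has the automorphisms
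\begin{equation}
\al_v(W(f)):=e^{-2i(v,f)}W(f),\qquad \al_T(W(f)):=W(Tf),
\end{equation}
for $v\in\mcL^*$ and $T\in\Sp(\mcL)$. From now on $G\subset\Aut(\mfa)$ is any subgroup containing all of them, and $X$ is the set of \emph{sectors}, i.e., of orbits $[\om]$ of pure states under inner automorphisms. The action is $[\om]\cdot g:=[\om\circ g]$.

On the Fock space $\mcF$ over $\mfh$, with vacuum vector $\Omega$, the unitaries $W_\vac(w):=e^{a^*(w)-a(w)}$ depend strongly continuously on $w\in\mfh$ and satisfy
\begin{equation}\label{Weyl}
W_\vac(w)W_\vac(f)W_\vac(w)^*=e^{-2i\im\lan w,f\ran}W_\vac(f).
\end{equation}
They define an irreducible representation $\pi_\vac(W(f)):=W_\vac(f)$ of $\mfa$, see \cite[Proposition 5.2.4]{BR}. We denote by $\om_\Phi$ the state given by a unit vector $\Phi\in\mcF$, and set $\om_\vac:=\om_\Omega$ and $x_0:=[\om_\vac]$. By Kadison's transitivity theorem \cite[Theorem 10.2.1]{KR}, every unit vector has the form $\pi_\vac(U)\Omega$ with a unitary $U\in\mfa$. Therefore
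\begin{equation}\label{Kadison}
x_0=\{\,\om_\Phi\,|\,\Phi\in\mcF,\ \|\Phi\|=1\,\}.
\end{equation}
In particular, every automorphism which is unitarily implemented in $\pi_\vac$ fixes $x_0$.

\begin{lemma}\label{coherent}
Let $v\in\mcL^*$ and $T\in\Sp(\mcL)$. Then $\al_v$ fixes $x_0\cdot\al_T$ iff there is a constant $C$ such that $|(v,f)|\leq C\|Tf\|$ for all $f\in\mcL$.
\end{lemma}

\begin{proof}
Since $\al_T\circ\al_v\circ\al_T^{-1}=\al_{v\circ T^{-1}}$, it suffices to treat $T=1$. If $v$ is bounded, the Riesz theorem gives $w\in\mfh$ with $(v,f)=\im\lan w,f\ran$, and $W_\vac(w)$ implements $\al_v$ by (\ref{Weyl}). If $v$ is unbounded, choose $f_n\in\mcL$ with $\|f_n\|\to0$ and $(v,f_n)=\pi/2$. Then $\om_\Phi(W(f_n))\to1$ for every unit vector $\Phi$, whereas $\om_\vac(\al_v(W(f_n)))\to-1$. Thus $\om_\vac\circ\al_v\notin x_0$.
\end{proof}

\section{Infravacua and conjugate classes in QED}\label{QED}

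\subsection{The model and its plane-wave states}

Let $\mfh$ be the space of $f\in L^2(\real^3;\complex^3)$ with $k\cdot f(k)=0$ a.e., and let $\mcL$ consist of those $f\in\mfh$ which vanish in some neighbourhood of zero. A function $v$ which is square-integrable outside every such neighbourhood defines an element of $\mcL^*$ by $(v,f):=\im\int \overline{v}\cdot f\,d^3k$. We write $\hk:=k/|k|$, and $\chi_\Delta$ for the characteristic function of a set $\Delta$.

A spinless electron coupled to photons, at total momentum $P$, is described by the following Hamiltonian on $\mcF$:
\begin{equation}
H_{P,\si}:=\tfrac12\big(P-P_{\mathrm{ph}}+\alt^{1/2}A_{[\si,\kappa]}(0)\big)^2+H_{\mathrm{ph}}.
\end{equation}
Here $H_{\mathrm{ph}}$ and $P_{\mathrm{ph}}$ are the free photon energy and momentum, and $A_{[\si,\kappa]}$ is the Coulomb gauge vector potential restricted to $\si\leq|k|\leq\kappa$, normalized as in \cite{CFP09,CD18}. The ultraviolet cut-off $\kappa$ is fixed, the coupling $\alt>0$ is sufficiently small, and $P\in\mcS:=\{P\in\real^3\,|\,|P|<1/3\}$. Let $E_{P,\si}$ be the bottom of the spectrum and $E_P:=E_{P,0}$. For $u\in\real^3$, $|u|<1$, we set
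\begin{equation}\label{dressing}
\vp_u(\hk):=\frac{u-(\hk\cdot u)\hk}{1-\hk\cdot u},\qquad
v_{P,\si}(k):=\alt^{1/2}\,\frac{\chi_{[\si,\kappa]}(|k|)}{|k|^{3/2}}\,\vp_{\nabla E_{P,\si}}(\hk),\qquad v_P:=v_{P,0}.
\end{equation}
We use the following results of \cite[Section III and Theorem III.1]{CFP09} and \cite[Theorem III.3 and Corollary III.4]{FP10}.
\begin{enumerate}
\item[(S1)] $|\nabla E_{P,\si}|\leq\nu$ for a constant $\nu<1$, and $\nabla E_{P,\si}\to\nabla E_P$ as $\si\to0$.
\item[(S2)] $E_P$ is a twice differentiable function of $P$, depends only on $|P|$, and $\partial^2_{|P|}E_P>0$. In particular, $P\mapsto\nabla E_P$ is injective on $\mcS$ and vanishes at $P=0$.
\item[(S3)] For $\si>0$ the operators $H_{P,\si}$ have normalized ground states $\Psi_{P,\si}$ such that $\Phi_{P,\si}:=W_\vac(v_{P,\si})\Psi_{P,\si}$ converges in norm to a vector $\Phi_P$ as $\si\to0$.
\end{enumerate}
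By (S1), the functions $\vp_{\nabla E_{P,\si}}$ are bounded by $(1-\nu)^{-1}$ and converge uniformly on $S^2$ as $\si\to0$. Hence
\begin{equation}\label{weak}
\lim_{\si\to0}\,(v_{P,\si},f)=(v_P,f),\qquad f\in\mcL.
\end{equation}
The plane-wave states are the weak$^*$ limits $\om_P:=\lim_{\si\to0}\om_{\Psi_{P,\si}}$. By (\ref{Weyl}) we have $\om_{\Psi_{P,\si}}=\om_{\Phi_{P,\si}}\circ\al_{v_{P,\si}}$. By (S3) and (\ref{weak}), these states converge to $\om_{\Phi_P}\circ\al_{v_P}$ on each $W(f)$, and therefore on $\mfa$. So (\ref{Kadison}) gives
\begin{equation}\label{sectors}
x_P:=[\om_P]=x_0\cdot\al_{v_P}.
\end{equation}
For $P=0$ we have $v_P=0$, so that $x_P$ is indeed the vacuum sector $x_0$.

\subsection{Infravacua and the main theorem}

\begin{definition}[\cite{CD18}]\label{infravacuum}
An \emph{infravacuum map} is an element $T\in\Sp(\mcL)$ such that:
\begin{enumerate}
\item[(i)] For each $P\in\mcS$ the vectors $Tv_{P,\si_n}$ converge in $\mfh$ along some sequence $\si_n\downarrow0$.
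\item[(ii)] $T$ is bounded on the subspace $\mcL_\real$ of real-valued functions in $\mcL$.
\end{enumerate}
\end{definition}

The next two statements give \cite[Propositions 4.2 and 4.4]{CD18}. We prove them in Sections~\ref{KPR} and~\ref{superselection}.

\begin{proposition}\label{existence}
The KPR map of Definition~\ref{KPR-def} is an infravacuum map.
\end{proposition}

\begin{proposition}\label{disjoint}
The sectors $x_P$, $P\in\mcS$, are pairwise distinct.
\end{proposition}

We can now state and prove the theorem of Cadamuro and Dybalski.

\begin{theorem}\label{main}
Let $G\subset\Aut(\mfa)$ be any subgroup containing all $\al_v$, $v\in\mcL^*$, and all $\al_T$, $T\in\Sp(\mcL)$.
\begin{enumerate}
\item[(a)] If $\beta\in G$ is unitarily implemented in $\pi_\vac$, then for all $0\neq P'\in\mcS$
\begin{equation}
\cc{x_{P=0}}{\beta}\neq\cc{x_{P'}}{\beta}\quad\text{and}\quad\ccc{x_{P=0}}{\beta}\neq\ccc{x_{P'}}{\beta}.
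\end{equation}
\item[(b)] If $T$ is an infravacuum map, for example the KPR map, then for all $P,P'\in\mcS$
\begin{equation}
\cc{x_P}{\al_T}=\cc{x_{P'}}{\al_T}\quad\text{and}\quad\ccc{x_P}{\al_T}=\ccc{x_{P'}}{\al_T}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
By (\ref{sectors}), all $x_P$ lie in $x_0\cdot G$, so Lemma~\ref{group} applies.

(a) Here $x_0\cdot\beta=x_0$, so $K=G_{x_0}$ and $x_0\cdot K=\{x_0\}$. This orbit does not contain $x_{P'}$, by Proposition~\ref{disjoint}.

(b) Since $T$ is symplectic, (\ref{weak}) gives, for all $f\in\mcL$,
\begin{equation}
|(v_P,f)|=\lim_{n\to\infty}|\im\lan Tv_{P,\si_n},Tf\ran|\leq\Big(\sup_n\|Tv_{P,\si_n}\|\Big)\|Tf\|.
\end{equation}
The supremum is finite by (i). By Lemma~\ref{coherent}, $\al_{v_P}$ belongs to the stabilizer $K$ of $x_0\cdot\al_T$. Thus all $x_P$ lie on the orbit $x_0\cdot K$.
\end{proof}

\begin{remark}
The relative normalizer property \cite[Theorem 4.3]{CD18} was not needed, but it is quickly recovered. Let $R$ be the group of all $\al_v$ with real-valued $v\in\mfh$, and let $S$ be generated by $R$ and the $\al_{v_P}$. Let $T$ be an infravacuum map with $T\mcL_\real\subset\mcL_\real$, such as the KPR map. For each generator $\al_v$ of $S$, (i) or (ii) gives $v_n\in\mcL_\real$ such that $(v_n,f)\to(v,f)$ on $\mcL$ and $Tv_n$ has a limit $w\in\mfh$, which is real-valued. Then $(v,T^{-1}f)=\lim_n\im\lan Tv_n,f\ran=(w,f)$, so $\al_T\circ\al_v\circ\al_T^{-1}=\al_w\in R$. Hence $\al_T\in N_G(R,S)$. The condition $T\mcL_\real\subset\mcL_\real$, implicit in \cite{CD18}, cannot be dropped here, as the map $iT$ shows.
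\end{remark}

\section{The Kraus-Polley-Reents map}\label{KPR}

This section contains the proof of Proposition~\ref{existence}. Any symmetric linear bijection $B$ of $\mcL_\real$ defines a bijection of $\mcL$ by
\begin{equation}\label{TB}
T(f_1+if_2):=Bf_1+iB^{-1}f_2,\qquad f_1,f_2\in\mcL_\real.
\end{equation}
It is symplectic, because $\im\lan f_1+if_2,g_1+ig_2\ran=\lan f_1,g_2\ran-\lan f_2,g_1\ran$.

\begin{remark}
For the mere existence of infravacuum maps, let $B$ be multiplication by $\min(1,|k|)$. Then (ii) is clear, and (i) follows by dominated convergence from $|Bv_{P,\si}(k)|\leq C|k|^{-1/2}\chi_{[0,\kappa]}(|k|)$. This already proves \cite[Proposition 4.2]{CD18} as stated. The physical merit of the KPR map is that it squeezes only finitely many modes in each momentum shell, which keeps the energy of the background finite (cf.\ \cite[Section 3.2]{Ku98}).
\end{remark}

We write $\mfh=L^2(\real_+,r^2dr)\otimes L^2_\tr(S^2)$, where $r=|k|$ and $L^2_\tr(S^2)$ is the space of square-integrable complex tangent vector fields on the sphere. Let $\nabla_{S^2}$ be the gradient on the sphere and $Y_{\ell m}$ the scalar spherical harmonics.

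\begin{definition}[\cite{KPR77}, in the version of {\cite[Definition 5.1]{CD18}}]\label{KPR-def}
For $j\geq1$ let $\eps_j:=2^{1-j}\kappa$ and $\xi_j(r):=r^{-3/2}\chi_{[\eps_{j+1},\eps_j]}(r)$, so that $\|\xi_j\|^2=\ln2$. Let $\tilde Q_j$ be the orthogonal projection onto the span\footnote{In \cite{CD18} this projection is written as the sum of the rank-one projections onto the listed fields. The two forms agree because the fields are mutually orthogonal, by Green's formula on $S^2$.} of the fields $\nabla_{S^2}Y_{\ell m}$ and $\hk\times\nabla_{S^2}Y_{\ell m}$, where $1\leq\ell\leq j$ and $|m|\leq\ell$. The \emph{KPR map} is given by (\ref{TB}) with
\begin{equation}
B:=1+\sum_{j\geq1}\Big(\frac1j-1\Big)Q_j,\qquad Q_j:=\frac{|\xi_j\ran\lan\xi_j|}{\ln2}\otimes\tilde Q_j.
\end{equation}
\end{definition}

The $Q_j$ are mutually orthogonal projections. Their ranges lie in $\mcL$ and are invariant under complex conjugation, so they preserve $\mcL_\real$. Each $f\in\mcL$ is annihilated by all but finitely many of them. Hence $B$ is a symmetric contraction of $\mcL_\real$ with inverse $1+\sum_j(j-1)Q_j$. This shows that $T\in\Sp(\mcL)$ and that (ii) holds. Property (i) rests on the following estimate.

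\begin{lemma}\label{tail}
For $|u|<1$ and $j\geq1$ we have $\|(1-\tilde Q_j)\vp_u\|\leq|u|^j\|\vp_u\|$.
\end{lemma}

\begin{proof}
Let $t:=\hk\cdot u$. Then $\nabla_{S^2}t=u-(\hk\cdot u)\hk=(1-t)\vp_u$, and so
\begin{equation}
\vp_u-t^j\vp_u=(1+t+\dots+t^{j-1})\nabla_{S^2}t=\nabla_{S^2}\Big(t+\frac{t^2}{2}+\dots+\frac{t^j}{j}\Big).
\end{equation}
On $S^2$, a polynomial of degree at most $j$ is a linear combination of the $Y_{\ell m}$ with $\ell\leq j$ \cite[Chapter IV, \S2]{SW}, and $Y_{00}$ is constant. Thus the right-hand side lies in the range of $\tilde Q_j$. The distance of $\vp_u$ from this range is therefore at most $\|t^j\vp_u\|\leq|u|^j\|\vp_u\|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{existence}]
It remains to check (i). Take $\si_n:=\eps_n$ and $u_n:=\nabla E_{P,\si_n}$. Then $v_{P,\si_n}=\alt^{1/2}\sum_{j<n}\xi_j\otimes\vp_{u_n}$ is real-valued, so
\begin{equation}
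Tv_{P,\si_n}=\alt^{1/2}\sum_{j<n}\xi_j\otimes\Big((1-\tilde Q_j)\vp_{u_n}+\frac1j\,\tilde Q_j\vp_{u_n}\Big).
\end{equation}
The $j$-th term is supported in the shell $\eps_{j+1}\leq|k|\leq\eps_j$ and converges as $n\to\infty$, since $\vp_{u_n}$ does. By Lemma~\ref{tail} and (S1), its norm is at most $C(\nu^j+1/j)$, with $C$ independent of $j$ and $n$. This bound is square-summable in $j$, so $Tv_{P,\si_n}$ converges by dominated convergence in the orthogonal sum over the shells.
\end{proof}

\section{Proof of disjointness of the sectors}\label{superselection}

\begin{proof}[Proof of Proposition~\ref{disjoint}]
Let $P\neq P'$. By (\ref{sectors}) and Lemma~\ref{coherent} with $T=1$, we have to show that the functional $v:=v_P-v_{P'}$ is unbounded. The velocities $u:=\nabla E_P$ and $u':=\nabla E_{P'}$ differ by (S2). At a unit vector orthogonal to both of them, the continuous function $\vp_u-\vp_{u'}$ equals $u-u'$. Hence its norm in $L^2_\tr(S^2)$ is positive. For $f_\si:=i\chi_{[\si,\kappa]}(|k|)\,v\in\mcL$, $0<\si<\kappa$, we have
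\begin{equation}
(v,f_\si)=\|f_\si\|^2=\alt\,\|\vp_u-\vp_{u'}\|^2\ln(\kappa/\si).
\end{equation}
Thus $(v,f_\si)/\|f_\si\|\to\infty$ as $\si\to0$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{remark}\label{optimal}
Although all $x_P$ are distinct, Theorem~\ref{main}~(a) does not extend to any pair of non-zero momenta $P,P'\in\mcS$: their classes with respect to $\beta$ coincide. Indeed, with $u,u'$ as above, $\vp_u$ and $\vp_{u'}$ are non-zero, so $\vp_{u'}=\lambda^{1/2}V\vp_u$ for some $\lambda>0$ and some unitary $V$ on $L^2_\tr(S^2)$. Identify $\mfh$ with $L^2(\real,ds;L^2_\tr(S^2))$ by multiplying with $r^{3/2}$ and substituting $r=\kappa e^{-s}$. Then $\mcL$ consists of the functions vanishing for large $s$, and $v_P$ becomes $\alt^{1/2}\chi_{[0,\infty)}(s)\vp_u$. The unitary $(Uf)(s):=\lambda^{1/2}Vf(\lambda s)$ restricts to an element of $\Sp(\mcL)$, and a change of variables gives $(v_{P'},Uf)=(v_P,f)$. Since $\om_\vac(W(f))=e^{-\|f\|^2/2}$, we get $x_0\cdot\al_U=x_0$ and $x_{P'}\cdot\al_U=x_P$. Now apply Lemma~\ref{group} with $K=G_{x_0}$.
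\end{remark}

\section{Conclusions}

Both parts of the Cadamuro-Dybalski theorem come down to the continuity of the dressing functionals $v_P$. For $P\neq0$ they are unbounded in the norm $\|f\|$ of the vacuum, and bounded in the norm $\|Tf\|$ of an infravacuum. For the KPR map the second fact follows from a geometric series, which converges because the electron is slower than light.

The argument gives slightly more than the original statement. Part (b) holds for every $T\in\Sp(\mcL)$ with $\liminf_{\si\to0}\|Tv_{P,\si}\|<\infty$ for all $P\in\mcS$, since neither convergence nor property (ii) entered its proof. By Remark~\ref{optimal}, a regular background divides the sectors $x_P$ into exactly two families with equal classes, that of the electron at rest and that of the moving electron. This last fact uses that $G$ contains all Bogoliubov transformations. It would be interesting to find a natural smaller group, still containing the KPR automorphism and the dressings, for which regular backgrounds separate all momenta.

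\begin{thebibliography}{KPR77}

\bibitem[BD21]{BD21} B. Biadasiewicz and W. Dybalski, \emph{Local normality of infravacua and relative normalizers for relativistic systems}. arXiv:2106.02032.

\bibitem[BR]{BR} O. Bratteli and D.W. Robinson, \emph{Operator algebras and quantum statistical mechanics 2}. Second edition, Springer, 1997.

\bibitem[CD18]{CD18} D. Cadamuro and W. Dybalski, \emph{Relative normalizers of automorphism groups, infravacua and the problem of velocity superselection in QED}. arXiv:1807.07919.

\bibitem[CF07]{CF07} T. Chen and J. Fr\"ohlich, \emph{Coherent infrared representations in non-relativistic QED}. arXiv:math-ph/0601009.

\bibitem[CFP09]{CFP09} T. Chen, J. Fr\"ohlich and A. Pizzo, \emph{Infraparticle scattering states in non-relativistic QED: II. Mass shell properties}. J. Math. Phys. \textbf{50} (2009), 012103. arXiv:0709.2812.

\bibitem[Fr73]{Fr73} J. Fr\"ohlich, \emph{On the infrared problem in a model of scalar electrons and massless, scalar bosons}. Ann. Inst. H. Poincar\'e A \textbf{19} (1973), 1--103.

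\bibitem[FP10]{FP10} J. Fr\"ohlich and A. Pizzo, \emph{Renormalized electron mass in nonrelativistic QED}. Commun. Math. Phys. \textbf{294} (2010), 439--470. arXiv:0908.1858.

\bibitem[KR]{KR} R.V. Kadison and J.R. Ringrose, \emph{Fundamentals of the theory of operator algebras II}. Academic Press, 1986.

\bibitem[KM14]{KM14} M. K\"onenberg and O. Matte, \emph{The mass shell in the semi-relativistic Pauli-Fierz model}. arXiv:1204.5123.

\bibitem[KPR77]{KPR77} K. Kraus, L. Polley and G. Reents, \emph{Models for infrared dynamics. I. Classical currents}. Ann. Inst. H. Poincar\'e A \textbf{26} (1977), 109--162.

\bibitem[Ku98]{Ku98} W. Kunhardt, \emph{On infravacua and the localisation of sectors}. J. Math. Phys. \textbf{39} (1998), 6353--6363. arXiv:math-ph/9806003.

\bibitem[Ro70]{Ro70} G. Roepstorff, \emph{Coherent photon states and spectral condition}. Commun. Math. Phys. \textbf{19} (1970), 301--314.

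\bibitem[SW]{SW} E.M. Stein and G. Weiss, \emph{Introduction to Fourier analysis on Euclidean spaces}. Princeton University Press, 1971.

\bibitem[Wi64]{Wi64} H. Wielandt, \emph{Finite permutation groups}. Academic Press, 1964.

\end{thebibliography}

\end{document}
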